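# Elmendorf's theorem in a model category, by restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stephan proved that, under three cellularity conditions, the $G$-objects in a cofibrantly generated model category form a model category that is Quillen equivalent to the category of orbit diagrams. The known proofs first construct this model structure by a transfer theorem and then prove the equivalence. We obtain both from one lemma: the target of a projective cofibration out of a fixed point diagram is again a fixed point diagram. The projective model structure therefore restricts to $G$-objects, and no transfer to $G$-objects is needed. The argument covers discrete groups and compact Lie groups.

## 1. Introduction

### The theorem

Let $\mathcal C$ be a cofibrantly generated model category, with generating cofibrations $I$ and generating acyclic cofibrations $J$. Let $G$ be a group, and let $\mathcal F$ be a set of subgroups containing the trivial subgroup $e$.

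Write $\mathcal C^G$ for the category of $G$-objects in $\mathcal C$. For $X\in\mathcal C^G$ and $H\le G$, let $\iota_H\colon X^H\to X$ be the joint equalizer of the maps $h\colon X\to X$, $h\in H$. We take $X^e=X$. For a set $Z$ and an object $A\in\mathcal C$, put $Z\otimes A=\coprod_Z A$.

Let $\mathcal O$ be the category of orbits $G/H$, $H\in\mathcal F$, and $G$-maps. Let $\mathcal M=\mathcal C^{\mathcal O^{\mathrm{op}}}$. There are functors
$$
L\colon\mathcal M\rightleftarrows\mathcal C^G\colon\Phi,\qquad LT=T(G/e),\qquad (\Phi X)(G/H)=X^H .
$$

The *cellularity conditions* require the following for all $H,K\in\mathcal F$.

- **(i)** The functor $(-)^H$ preserves directed colimits of diagrams in $\mathcal C^G$ whose underlying arrows are cofibrations in $\mathcal C$.
- **(ii)** The functor $(-)^H$ preserves pushouts in which one leg is $G/K\otimes f$, with $f$ a cofibration in $\mathcal C$.
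- **(iii)** The canonical map $(G/K)^H\otimes A\to(G/K\otimes A)^H$ is an isomorphism for every $A\in\mathcal C$.

**Theorem** (Stephan [S, Theorems 2.10 and 3.17])**.** *Assume (i)–(iii). Then $\mathcal C^G$ has a model structure, the $\mathcal F$-model structure, in which $u$ is a weak equivalence or a fibration exactly when every $u^H$, $H\in\mathcal F$, is one. The pair $(L,\Phi)$ is a Quillen equivalence between the projective model structure on $\mathcal M$ and the $\mathcal F$-model structure on $\mathcal C^G$.*

*The same holds if $G$ is a compact Lie group, the subgroups in $\mathcal F$ are closed, and $\mathcal C$ is a cofibrantly generated topological model category. In that case $\mathcal C^G$ and $\mathcal M$ consist of continuous functors, and $\otimes$ is the tensor of $\mathcal C$.*

### Previous proofs

For spaces, the result goes back to Elmendorf [E], with model-categorical forms due to Dwyer and Kan [DK] and Piacenza [P]. Guillou [G] introduced cellularity conditions for general model categories, and Stephan proved the theorem above.

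Stephan's proof has two parts.

1. **Construction of the model structure on $\mathcal C^G$.** He constructs left adjoints to the functors $(-)^H$ [S, Lemma 2.5]. He proves a transfer theorem for a set of adjunctions [S, Theorem A.1] and a criterion for its smallness and acyclicity hypotheses [S, Lemma A.3]. He verifies the criterion by analysing the relative cell complexes in $\mathcal C^G$ built from $I$ and those built from $J$ [S, Propositions 2.6 and 3.11].
2. **Comparison.** A further induction over cells shows that the unit $T\to\Phi LT$ is invertible when $T$ is cofibrant.

Later accounts quote or follow this proof [B+, Be, Hou]. The most economical variant I know transfers along the single adjunction $(L,\Phi)$; see [MSZ] and, for spaces, [GMR, §1]. The latter uses an observation of Mandell and May [MM, p. 40]: relative cell complexes with source a $G$-space $X$ correspond to relative cell complexes with source $\Phi X$. There the observation serves to check the acyclicity hypothesis. The transfer theorem and the small object argument in $G$-objects are still needed.

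### What is new

We show that **part 1 can be omitted**. It suffices to start the induction of part 2 at an arbitrary diagram $\Phi X$ rather than at the initial diagram, which takes no extra work. The factorizations of $\mathcal M$ then stay inside the essential image of the fully faithful functor $\Phi$, so $\mathcal C^G$ inherits the model axioms from $\mathcal M$.

The proof involves no transfer theorem, smallness argument or acyclicity argument for $\mathcal C^G$, and it never applies the cellularity conditions to $J$. It also shows directly that $\Phi$ preserves and reflects cofibrations.

The contribution is this proof, which I have not found in the literature. The induction is the relative form of Stephan's, anticipated for spaces in [MM]. That a bicomplete full subcategory closed under factorizations inherits a model structure is folklore. The same picture occurs for posets inside Thomason's model category of small categories [R], [MSZ, §3].

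Section 2 is the complete proof for discrete groups. Section 3 checks that it applies to compact Lie groups.

## 2. The proof for discrete groups

### The standard input

For $K\in\mathcal F$ and $A\in\mathcal C$, put $F_KA=\mathcal O(-,G/K)\otimes A\in\mathcal M$. We use the following textbook fact about diagram categories [Hi, Theorem 11.6.1], [Ho, Corollary 2.1.15].

> **(P)** The category $\mathcal M$ has the *projective model structure*, whose weak equivalences and fibrations are defined objectwise. If $S\to T$ is a cofibration, then $T$ is a retract of the last term of a well-ordered chain
> $$S=T_0\to T_1\to\cdots\to T_\lambda .$$
> Here each $T_\beta\to T_{\beta+1}$ is a pushout of a map $F_Kf$ with $K\in\mathcal F$ and $f\in I$, and $T_\beta=\operatorname{colim}_{\alpha<\beta}T_\alpha$ for each limit ordinal $\beta\le\lambda$.

Stephan's proof uses this fact too. It has nothing to do with group actions or cellularity. A proof is recalled in the appendix.

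### The adjunction

We recall the standard adjunction. The maps $G/H\to G/K$ in $\mathcal O$ are the maps $R_a\colon gH\mapsto gaK$ with $aK\in(G/K)^H$. Write $\pi_H\colon G/e\to G/H$ for the projection.

An element $a\in G$ acts on $LT=T(G/e)$ by $T(R_a)$. The structure maps of $\Phi X$, and a natural map $\eta_T\colon T\to\Phi LT$, are defined by
$$
\iota_H\circ(\Phi X)(R_a)=a\circ\iota_K,\qquad\quad \iota_H\circ(\eta_T)_{G/H}=T(\pi_H).
$$
The right-hand sides factor through $\iota_H$ because $a^{-1}Ha\subseteq K$ and $\pi_HR_h=\pi_H$ for $h\in H$. Since $\iota_H$ is monic, $\Phi X$ is a functor, and the identity $R_a\pi_H=\pi_KR_a$ shows that $\eta_T$ is a map of diagrams.

The formulas give $L\Phi=\mathrm{id}$, $L\eta=\mathrm{id}$ and $\eta\Phi=\mathrm{id}$. Hence $L$ is left adjoint to $\Phi$, with unit $\eta$ and identity counit. In particular, $\Phi$ is fully faithful.

Call $T\in\mathcal M$ a *fixed point diagram* if $\eta_T$ is an isomorphism.

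### The lemma

**Lemma.** *If $S\to T$ is a cofibration in $\mathcal M$ and $S$ is a fixed point diagram, then $T$ is a fixed point diagram.*

*Proof.* Colimits in $\mathcal M$ and $\mathcal C^G$ are computed objectwise, so $L$ preserves them. This gives the following rule.

> $(*)$ A colimit of fixed point diagrams $T_j$ is a fixed point diagram, provided that every $(-)^H$, $H\in\mathcal F$, preserves the colimit of the $LT_j$.

Indeed, $\Phi L$ then preserves the colimit of the $T_j$, so the unit at this colimit is the colimit of the isomorphisms $\eta_{T_j}$.

We have $LF_KA=G/K\otimes A$, and the component of $\eta_{F_KA}$ at $G/H$ is the map in (iii). So every $F_KA$ is a fixed point diagram.

Take a chain as in (P). Then $\eta_T$ is a retract of $\eta_{T_\lambda}$, and a retract of an isomorphism is an isomorphism. It therefore suffices to show by induction that every $T_\beta$ is a fixed point diagram. For $T_0=S$ this is the hypothesis.

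The diagram $T_{\beta+1}$ is the pushout of a span of fixed point diagrams
$$
F_KB\xleftarrow{\ F_Kf\ }F_KA\longrightarrow T_\beta .
$$
Since $LF_Kf=G/K\otimes f$, rule $(*)$ applies by (ii).

Now let $\beta$ be a limit ordinal. Each map $G/K\otimes f$ with $f\in I$ is a cofibration in $\mathcal C$, being a coproduct of copies of $f$. For $\alpha<\alpha'<\beta$, the map $LT_\alpha\to LT_{\alpha'}$ is a transfinite composite of pushouts of such maps, so it too is a cofibration in $\mathcal C$. Thus $(*)$ applies to $T_\beta=\operatorname{colim}_{\alpha<\beta}T_\alpha$ by (i). $\square$

### Proof of the theorem

Call a map $u$ in $\mathcal C^G$ a weak equivalence, fibration or cofibration if $\Phi u$ is one in $\mathcal M$. The first two classes are those named in the theorem.

The category $\mathcal C^G$ is complete and cocomplete. The two-out-of-three and retract axioms hold because $\Phi$ is a functor. The lifting axiom holds because $\Phi$ is fully faithful: solve the lifting problem in $\mathcal M$ and take the preimage of the lift.

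To factor $u\colon X\to Y$, take either of the two factorizations of $\Phi u$ in $\mathcal M$:
$$
\Phi X\xrightarrow{\ j\ }T\xrightarrow{\ p\ }\Phi Y .
$$
Applying $L$ gives a factorization $u=Lp\circ Lj$. In both cases $j$ is a cofibration, so $\eta_T$ is invertible by the Lemma. Hence $\eta$ identifies $\Phi Lj$ with $j$ and $\Phi Lp$ with $p$. So this factorization of $u$ is of the required kind. It is functorial when the factorization in $\mathcal M$ is chosen functorially. Thus $\mathcal C^G$ is a model category.

By definition, $\Phi$ preserves fibrations and acyclic fibrations, so $(L,\Phi)$ is a Quillen adjunction. The group $G$ acts trivially on the initial object $\varnothing$ of $\mathcal C$, so $\varnothing^H=\varnothing$. The initial object of $\mathcal M$ is therefore a fixed point diagram. By the Lemma, $\eta_T$ is invertible for every cofibrant $T$.

For such $T$, a map $v\colon LT\to X$ is thus a weak equivalence if and only if its adjoint $\Phi v\circ\eta_T$ is one. Hence $(L,\Phi)$ is a Quillen equivalence. $\blacksquare$

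## 3. Compact Lie groups

We use the conventions of [S]. Spaces are compactly generated and weak Hausdorff. A topological model category $\mathcal C$ is enriched, tensored and cotensored over spaces, and satisfies the pushout-product axiom for their Quillen model structure. The object $X^H$ is the same equalizer as before, and $\mathcal O(G/H,G/K)$ is the space $(G/K)^H$. Maps between continuous functors are ordinary natural transformations.

Section 2 applies once three points are checked.

**Limits and colimits.** Since $\mathcal C$ is tensored and cotensored, its limits and colimits are enriched ones. They therefore exist objectwise in categories of continuous functors to $\mathcal C$ [K, §§3.3 and 3.8].

**Continuity.** The action on $LT$ is continuous because $a\mapsto R_a$ is continuous. For $\Phi X$, the continuous map
$$
G\to\operatorname{Map}(X^K,X),\qquad a\mapsto a\circ\iota_K,
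$$
descends to an equivariant map on $G/K$. Taking $H$-fixed points gives a continuous map
$$
(G/K)^H\to\operatorname{Map}(X^K,X)^H\cong\operatorname{Map}(X^K,X^H).
$$
The last identification holds because $\operatorname{Map}(X^K,-)$ is a right adjoint. This composite is the effect of $\Phi X$ on morphism spaces.

**Cofibrations.** The space $(G/K)^H$ is the fixed set of a smooth action of a compact Lie group on a closed manifold. It is therefore a finite disjoint union of closed smooth manifolds [Br, Ch. VI, §2]. Such a space is triangulable [W], hence cofibrant. By the pushout-product axiom, $(G/K)^H\otimes-$ preserves cofibrations and acyclic cofibrations.

This is the hypothesis of the proposition in the appendix, so (P) holds. Taking $H=e$ shows that $G/K\otimes f$ is a cofibration in $\mathcal C$ for $f\in I$, as required in the limit step of the Lemma.

This completes the proof for compact Lie groups. $\blacksquare$

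## 4. Complements

These remarks are not needed for the theorem. They show that the further information supplied by transfer in [S, Proposition 2.6] is also available by restriction.

**Hypotheses used.** The proof uses (i) only for well-ordered chains, (ii) only for $f\in I$, and (iii) only for domains and codomains of maps in $I$. These cases suffice for the model structure as well as for the equivalence. In particular, the separate reduction of (ii) to generating cofibrations ([B+], [S, Proposition 2.8]) is unnecessary.

**Cofibrant generation.** The $\mathcal F$-model structure is cofibrantly generated by the maps $G/K\otimes f=LF_Kf$, where $K\in\mathcal F$ and $f$ lies in $I$, respectively $J$. Indeed, by adjunction these two sets detect the acyclic fibrations and the fibrations. So their relative cell complexes are cofibrations, respectively acyclic cofibrations.

It remains to check smallness. Cofibrations in $\mathcal M$ are objectwise cofibrations (see the appendix), so cofibrations in $\mathcal C^G$ are cofibrations in $\mathcal C$. By (i), $\Phi$ preserves their transfinite composites. The domains $F_KA$ of the generators of $\mathcal M$ are small relative to cofibrations, respectively acyclic cofibrations [Ho, Proposition 2.1.18]. Since $\mathcal C^G(LF_KA,-)\cong\mathcal M(F_KA,\Phi(-))$, the same holds for the objects $LF_KA$.

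**Sets of subgroups not containing $e$.** Suppose that (i)–(iii) hold but $e\notin\mathcal F$. Add the object $G/e$ to $\mathcal O$. Give $\mathcal M$ the model structure of the appendix in which weak equivalences and fibrations are tested only at the $G/H$ with $H\in\mathcal F$. Its generating cofibrations are still the $F_Kf$ with $K\in\mathcal F$ and $f\in I$. The functor $(-)^e$ satisfies (i)–(iii) trivially. So the proof in Section 2 applies and constructs the $\mathcal F$-model structure in this case too.

## Appendix. The projective model structure

We include this standard argument so that the enriched form of (P) need not be quoted from [S].

**Proposition.** *Let $\mathcal D$ be a small category, or a small topological category if $\mathcal C$ is topological. Suppose that every functor $\mathcal D(d,d')\otimes-$ preserves cofibrations and acyclic cofibrations, which is automatic in the discrete case. Let $E$ be a set of objects of $\mathcal D$. Then $\mathcal C^{\mathcal D}$ has a model structure whose weak equivalences and fibrations are tested at the objects of $E$. It is cofibrantly generated by*
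$$
I'=\{\mathcal D(d,-)\otimes f: d\in E,\ f\in I\},\qquad J'=\{\mathcal D(d,-)\otimes f: d\in E,\ f\in J\}.
$$
*Every cofibration is a retract of a relative $I'$-cell complex with the same source, and is an objectwise cofibration.*

*Proof.* The Yoneda lemma gives $\mathcal C^{\mathcal D}(\mathcal D(d,-)\otimes A,T)\cong\mathcal C(A,T(d))$. So the right lifting property against $I'$ characterizes the acyclic fibrations, and that against $J'$ characterizes the fibrations.

Colimits are objectwise. Hence relative $I'$-cell complexes are objectwise cofibrations, and relative $J'$-cell complexes are objectwise acyclic cofibrations. The domains of $I$ are small relative to cofibrations, and those of $J$ relative to acyclic cofibrations [Ho, Proposition 2.1.18]. By the Yoneda isomorphism, $I'$ and $J'$ therefore permit the small object argument [Ho, Theorem 2.1.14]. It factors each map as a relative $I'$-cell complex followed by an acyclic fibration, and as a relative $J'$-cell complex followed by a fibration.

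Define cofibrations by the left lifting property against acyclic fibrations. Both factorizations are then of the required kind, and the two-out-of-three and retract axioms are clear. An acyclic cofibration factors as a relative $J'$-cell complex followed by a fibration, which is acyclic by two-out-of-three. Lifting exhibits it as a retract of that cell complex, so it lifts against all fibrations. This proves the remaining axiom.

The same retract argument, applied to the first factorization of a cofibration, gives the last assertion. $\square$
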